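\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Distributional topological complexity]{The distributional
topological complexity and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the distributional topological complexity of a torsion-free
group can be smaller than its topological complexity, and smaller by a fixed
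proportion. The Klein bottle has $\dTC=3$ and $\TC=4$, and for every $t\ge1$
there is a finite aspherical complex $X$ with
$$
\dTC(X)=39t,\qquad \TC(X)\ge 40t+1.
$$
\end{abstract}

\maketitle

\section{Introduction}

The {\em topological complexity} $\TC(X)$ of a space $X$ is the least $k$
for which $X\times X$ is a union of $k+1$ open sets, on each of which a path
from $x$ to $y$ can be chosen continuously in $(x,y)$ \cite{Fa1}. Like the
Lusternik-Schnirelmann category, it is a homotopy invariant, so for an
aspherical space it depends only on the fundamental group $\pi$. For the
category the dependence is known: $\cat B\pi=\cd\pi$
\cite{EG},\cite{Sta},\cite{Sw}. This is the number that enters
Dranishnikov's inequality
$\cat X\le\cd\pi_1(X)+\lceil(\dim X-1)/2\rceil$ \cite{Dr1}. In the parallel
inequality for topological complexity \cite{Dr2} its place is taken by
$\TC(B\pi)$, an invariant that Farber asked to describe in terms of the group
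\cite{Fa2}.

Dranishnikov and Jauhari \cite{DJ}, and independently Knudsen and Weinberger
\cite{KW}, proposed to choose the path at random. The {\em distributional
topological complexity} $\dTC(X)$ is the least $k$ for which one can assign
continuously to every pair $(x,y)$ a probability measure supported on at most
$k+1$ paths from $x$ to $y$. The measures carry the L\'evy-Prokhorov metric
in \cite{DJ}. They carry a finer quotient topology in \cite{KW}, where the
invariant is called analog complexity. Our results hold for both versions.
A partition of unity gives $\dTC\le\TC$. When $\pi_1$ has torsion the two
numbers can be far apart: $\dTC(\R P^n)=1$ for all $n\ge1$.

For torsion-free groups, Knudsen and Weinberger proved that randomness does
not change the category, which remains $\cd\pi$. In particular,
\begin{equation}\label{range}
\cd\pi\le\dTC(B\pi)\le\TC(B\pi)\le2\cd\pi .
\end{equation}
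Their theorem led to the conjecture that $\dTC(B\pi)=\TC(B\pi)$ for every
torsion-free group; see \cite{KW},\cite{Dr3}. Dranishnikov verified this
equality for nonorientable surfaces of genus greater than three \cite{Dr3},
and for torsion-free hyperbolic and nilpotent groups \cite{Dr4}. Jauhari and
Knudsen \cite{JK} study such invariants by means of families of subgroups.

In this paper we disprove the conjecture. It fails already for the Klein
bottle (Theorem~\ref{klein}). Our main result, Theorem~\ref{main}, gives
finite aspherical complexes of arbitrarily large dimension with
$\TC>\frac{40}{39}\dTC$. By \eqref{range} the difference $\TC-\dTC$ cannot
grow faster than linearly in $\cd\pi$, so these examples have the largest
possible order of growth. We do not find the best constant, and the complexes
of Theorem~\ref{main} are not manifolds.

All our examples carry a torus action. As in Grant's work on the center of
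$\pi$ \cite{Gr}, one tries to lower the complexity by transporting a choice
of paths along the orbits. A turn around an exceptional orbit may interchange
two paths. A measure can give them equal weights, but a deterministic rule
has to select one. To make this expensive, we join two copies of a space by
many cylinders and show that a deterministic planner must use many of them
at the same point. That step adapts the cup product proof of the Lebesgue
covering theorem (compare \cite{Ka}). We also use the shifted subgroups of
Dade and Carlson \cite{Da},\cite{Ca}, and subspace evasive sets as in
\cite{PR}.

The rest of this section collects the known facts that we need. Let $X$ be a
finite aspherical complex with fundamental group $\pi$ and universal cover
$\tilde X$. The group $\pi\times\pi$ acts on the set $\pi$ by
$(a,b)\ell=a\ell b^{-1}$. We call the elements of this set {\em labels}. Let
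$J_k$ be the join of $k+1$ copies of the set of labels. Let $\Delta_k$ be
the $k$-skeleton of the simplex spanned by the labels, that is, the space of
probability measures on $\pi$ with at most $k+1$ atoms, with the CW topology.

\begin{thm}[{\cite[Theorem 2.1]{FGLO}}]\label{join}
We have $\TC(X)\le k$ if and only if there is a $(\pi\times\pi)$-equivariant
map $\tilde X\times\tilde X\to J_k$.
\end{thm}

The distributional counterpart is also known in substance
(cf.~\cite{KW},\cite{Dr3}). We include a proof that covers both topologies.

\begin{prop}\label{simplex}
We have $\dTC(X)\le k$ if and only if there is a
$(\pi\times\pi)$-equivariant map $\tilde X\times\tilde X\to\Delta_k$.
\end{prop}

\begin{proof}
Suppose that measures on paths are given. For
$(\tilde x,\tilde y)\in\tilde X\times\tilde X$ over $(x,y)$, let
$\mu_\ell(\tilde x,\tilde y)$ be the mass of those paths from $x$ to $y$
whose lift from $\tilde x$ ends at $\ell\tilde y$. Nearby paths have nearby
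lifts, so the functions $\mu_\ell$ are continuous. Their sum is $1$, at most
$k+1$ of them are nonzero at any point, and
$\mu_{a\ell b^{-1}}(a\tilde x,b\tilde y)=\mu_\ell(\tilde x,\tilde y)$. The
family $\max\{0,\mu_\ell-\frac1{2k+2}\}$ is locally finite and has positive
sum. After normalization it defines the required map.

Conversely, let $(\mu_\ell)$ be an equivariant map to $\Delta_k$. The
endpoint map $\tilde X^{[0,1]}/\pi\to(\tilde X\times\tilde X)/\pi$ is a
fibration with contractible fibers, so it has a section. Thus there is a
continuous $\pi$-equivariant choice of paths $\gamma(\tilde x,\tilde y)$ from
$\tilde x$ to $\tilde y$. Give the projection of
$\gamma(\tilde x,\ell\tilde y)$ to $X$ the mass
$\mu_\ell(\tilde x,\tilde y)$. The resulting measure depends only on $(x,y)$.
Locally only finitely many labels occur, so it is continuous in either
topology.
\end{proof}

By a {\em $G$-complex} we mean a CW complex on which $G$ permutes the cells,
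so that an element preserving a cell fixes it pointwise. We write
$H^*_G(K;V)$ for the cohomology of the Borel construction with coefficients
in a $G$-module $V$. A class in $H^*(G;V)$ {\em vanishes on} $K$ if its image
in $H^*_G(K;V)$ is zero. If some contractible free $G$-complex maps
equivariantly to $K$, then no nonzero class vanishes on $K$. Filtering by
skeleta gives the following (see \cite[VII.7]{Br}).

\begin{prop}\label{dim}
Let $(K,K')$ be a pair of $G$-complexes. If the cells of $K\setminus K'$
have dimension at most $p$ and their isotropy groups have cohomological
dimension at most $s$, then $H^j_G(K,K';V)=0$ for $j>p+s$.
\end{prop}

\section{Motion planning on Borel's construction}

Let $\Lambda$ be a lattice in $\R^s$, $s\ge1$, and let
$Q=\Lambda/2\Lambda$. Let $Y$ be a finite connected aspherical $Q$-complex.
We denote by $Q(y)$ the isotropy group of $y\in Y$ and by $Y^H$ the fixed set
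of $H\subset Q$. Put
$$
X(Y)=Y\times_\Lambda\R^s .
$$
This is the quotient of $Y\times(\R^s/2\Lambda)$ by a free action of $Q$, and
it is a bundle over the torus $\R^s/\Lambda$ with fiber $Y$. Hence it is a
finite aspherical complex of dimension $\dim Y+s$, with universal cover
$\tilde Y\times\R^s$.

The fundamental group $G(Y)$ of $X(Y)$ consists of the pairs $(\lambda,f)$,
where $\lambda\in\Lambda$ and $f$ is a lift to $\tilde Y$ of the action of
$\lambda$ on $Y$. We use the following notation:
\begin{itemize}
\item $h:G(Y)\to\Lambda$ is the homomorphism $h(\lambda,f)=\lambda$;
\item $N=\ker h=\pi_1(Y)$, a torsion-free group;
\item $Z=\{(\lambda,\id)\mid\lambda\in2\Lambda\}$, a central subgroup;
\item $\Gamma=G(Y)/Z$, the fundamental group of the aspherical space
$Y\times_QEQ$. It contains $N$, and $\Gamma/N=Q$.
\end{itemize}
If $u\in\tilde Y$ lies over $y$, then $h$ maps the stabilizer of $u$
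isomorphically onto the preimage of $Q(y)$ in $\Lambda$.

\begin{prop}\label{upper}
Let $Q'\subset Q$ be a subgroup and let $k=2\dim Y+s$. Suppose that

{\rm (a)} for all $y,y'\in Y$ the group $H=Q(y)\cap Q(y')$ has a subgroup
$H'$ of index at most two, containing $H\cap Q'$, such that $y$ is joined to
the orbit $Qy'$ by a path in $Y^{H'}$;

{\rm (b)} $2(2\dim Y^q+s)+1\le k$ for every $q\in Q\setminus Q'$.

\noindent Then $\dTC(X(Y))\le k$.
\end{prop}

\begin{proof}
Put $X=X(Y)$ and $\pi=G(Y)$. Let $\pi\times\pi$ act on the $k$-dimensional
complex $E=\tilde Y\times\tilde Y\times\R^s$ by
$$
(a,b)(u,v,w)=(au,\,bv,\,w+h(a)-h(b)).
$$
The map $\tilde X\times\tilde X\to E$ that subtracts the $\R^s$-coordinates
is equivariant. By Proposition~\ref{simplex} it suffices to construct an
equivariant map $E\to\Delta_k$.

The diagonal copy of $Z$ acts trivially on $E$ and on the labels. Let
$e=(u,v,w)\in E$, with $u,v$ lying over $y,y'$. The stabilizer of $e$
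consists of the pairs $(a,b)$ with $au=u$, $bv=v$ and $h(a)=h(b)$. We use $h$
to identify its quotient by $Z$ with $H_e=Q(y)\cap Q(y')$. Call a label
{\em admissible at $e$} if its stabilizer in $H_e$ has index at most two and
contains $H_e\cap Q'$.

Admissible labels exist. Indeed, lift the path from (a) so that it starts at
$u$. It ends at $\ell v$ for some $\ell\in\pi$. Suppose that $(a,b)$ fixes
$e$ and represents an element of $H'$. Then $a$ fixes the lifted path, and so
fixes $\ell v$. The element $\ell b\ell^{-1}$ also fixes $\ell v$ and has the
same image under $h$. Hence $a=\ell b\ell^{-1}$, that is, $(a,b)$ fixes the
label $\ell$.

Let $F_e\subset\Delta_k$ be the set of $H_e$-invariant measures supported on
labels admissible at $e$. It depends only on the open cell containing $e$,
and it depends on this cell equivariantly. If $e'$ lies in the closure of the
cell, then the stabilizer of $e'$ contains that of $e$, and therefore
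$F_{e'}\subset F_e$. The space $F_e$ is a nonempty simplicial complex. Its
vertices are the $H_e$-orbits of admissible labels, and a set of orbits spans
a simplex when their union has at most $k+1$ elements.

Let $j$ be the dimension of the cell of $e$. If $H_e\subset Q'$, then every
orbit is a single label, and $j+1\le k+1$. If $H_e\not\subset Q'$, then every
orbit has at most two labels, and $2(j+1)\le k+1$ by (b). In both cases any
$j+1$ vertices of $F_e$ span a simplex, so $F_e$ is $(j-1)$-connected. Thus,
by induction on the skeleta and one orbit of cells at a time, we can
construct an equivariant map $E\to\Delta_k$ that takes each $e$ into $F_e$.
\end{proof}

\begin{thm}\label{klein}
The Klein bottle $\Kl$ satisfies $\dTC(\Kl)=3$ and $\TC(\Kl)=4$.
\end{thm}

\begin{proof}
The second equality is the theorem of Cohen and Vandembroucq \cite{CV}. We
have $\Kl=X(S^1)$, where $s=1$ and $Q=\Z_2$ acts by a reflection. The
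conditions of Proposition~\ref{upper} hold with $Q'=H'=0$ and $k=3$. Hence
$\dTC(\Kl)\le3$.

Suppose that $\dTC(\Kl)\le2$, and let $\pi=\pi_1(\Kl)$. Since $\pi$ is
torsion-free, $\pi\times1$ acts freely on $\Delta_2$. The quotient $L$ is a
$2$-complex with fundamental group $\pi$, on which $1\times\pi$ acts.
Proposition~\ref{simplex} gives a $(1\times\pi)$-equivariant map
$\Kl\times\widetilde{\Kl}\to L$ that induces an isomorphism of fundamental
groups. Let $z\in H_2(L;\Z_2)$ be the image of the fundamental class of
$\Kl$. Since $\widetilde{\Kl}$ is connected, $z$ is invariant under
$1\times\pi$. Since $\dim L=2$, it is an invariant finite sum of triangles.

Let $\{\ell_0,\ell_1,\ell_2\}$ represent one of these triangles. It has a
finite orbit in $L$, so all $b$ in some subgroup of finite index admit an
$a\in\pi$ with $a\ell_ib^{-1}=\ell_i$ for $i=0,1,2$. Such $b$ commute with
the elements $\ell_i^{-1}\ell_j$. An element of $\pi$ on which $h$ is odd
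inverts $N=\Z$, so it has an infinite conjugacy class. Hence
$h(\ell_0),h(\ell_1),h(\ell_2)$ have the same parity. The nonzero class
$w\in H^1(\pi;\Z_2)$ defined by $h$ is represented on $L$ by the cocycle
$\{\ell,\ell'\}\mapsto h(\ell)+h(\ell')$, and we have shown that this cocycle
is zero on the support of $z$. Therefore
$\langle w\cup w',[\Kl]\rangle=\langle w\cup w',z\rangle=0$ for all
$w'\in H^1(\pi;\Z_2)$. This contradicts Poincar\'e duality.
\end{proof}

\section{Vanishing of cohomology classes}

Let $\F$ be the algebraic closure of $\Z_2$. We keep the notation
$\Lambda,Q,N,\Gamma$ of Section 2 and write $G=G(Y)$. Let
$\omega\in H^s(G;\F)$ be the pull-back of a generator of $H^s(\Lambda;\F)$.
Classes of $\Gamma$ are regarded also as classes of $G$.

\begin{lemma}\label{corank}
Let $V$ be a finite-dimensional $\F\Gamma$-module, let $u\in H^d(\Gamma;V)$,
and let $1\le r\le s$. Let $K$ be a $\Gamma$-complex of dimension less than
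$d+r$ on which $N$ acts freely. Suppose that the image in $Q$ of every
isotropy group has index at least $2^r$. Then $u\cup\omega\in H^{d+s}(G;V)$
vanishes on $K$.
\end{lemma}

\begin{proof}
Consider the chain complex of $\F Q$-modules $D=(C_*(K;\F)\otimes V^*)_N$.
It lies in degrees $0,\dots,d+r-1$. Each of its terms is a direct sum of
modules induced from subgroups $H\subset Q$ of index at least $2^r$. Since
$N$ acts freely,
$$
H^*_\Gamma(K;V)=\Ext^*_{\F Q}(D,\F),\qquad
H^*_G(K;V)=\Ext^*_{\F\Lambda}(D,\F)=H_*(\Lambda;D)^* .
$$
Thus $u$ gives a morphism $D\to\F[d]$ in the derived category of
$\F Q$-modules, where $\F[d]$ is the trivial module placed in degree $d$. We
have to show that the induced map
\begin{equation}\label{induced}
H_{d+s}(\Lambda;D)\to H_{d+s}(\Lambda;\F[d])=\F
\end{equation}
is zero.

Let $q_1,\dots,q_s$ be a basis of $Q$ that comes from a basis of $\Lambda$,
and let $I$ be the augmentation ideal of $\F Q$. Every element of $I$ has
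square zero, and $I/I^2=Q\otimes\F$. There are finitely many subgroups $H$
and $\F$ is infinite. Hence the linear span of $q_1-1,\dots,q_s-1$ has a
basis $y_1,\dots,y_s$ such that the span of $y_1,\dots,y_r$ in $I/I^2$ meets
$H\otimes\F$ trivially for every $H$ of index at least $2^r$. Let
$\mathcal A=\F[y_1,\dots,y_r]/(y_1^2,\dots,y_r^2)$ be the subalgebra of
$\F Q$ generated by $y_1,\dots,y_r$. For each such $H$, completing a basis of
$I/I^2$ gives a tensor decomposition of algebras
$\F Q=\F H\otimes\mathcal A\otimes\mathcal A'$. Hence any module induced from
$H$ is free over $\mathcal A$, and
\begin{equation}\label{tor}
\Tor^{\mathcal A}_{d+r}(D,\F)=H_{d+r}(D\otimes_{\mathcal A}\F)=0 .
\end{equation}

For any bounded below complex $D'$ of $\F Q$-modules, $H_*(\Lambda;D')$ is
the homology of the Koszul complex of $D'$ on the elements $q_i-1$, or
equivalently on $y_1,\dots,y_s$. Let $e_1,\dots,e_s$ be the exterior
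generators for the latter. Taking the coefficient of
$e_{r+1}\wedge\dots\wedge e_s$ is a chain map of degree $r-s$ to the Koszul
complex of $D'$ on $y_1,\dots,y_r$. The Koszul complex of $\mathcal A$ on
$y_1,\dots,y_r$ is a subcomplex of the standard free resolution of $\F$ over
$\mathcal A$, which is the tensor product of $r$ periodic resolutions.
Composing these two maps, we obtain a homomorphism
$$
H_{d+s}(\Lambda;D')\to\Tor^{\mathcal A}_{d+r}(D',\F).
$$
It is natural in $D'$, and both sides preserve quasi-isomorphisms. For
$D'=\F[d]$ all the differentials are zero and the homomorphism is injective.
So \eqref{tor} implies that \eqref{induced} is zero.
\end{proof}

Let $\Lambda$ have a basis $\alpha^+,\alpha^-$. Let $C$ be the circle on
which $\alpha^+$ and $\alpha^-$ act as the reflections in two perpendicular
diameters. The isotropy groups in $Q$ are $0$, $\langle\alpha^+\rangle$ and
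$\langle\alpha^-\rangle$, and the two fixed points of each reflection form
one $Q$-orbit. For the diagonal action on $C\times C$, the space
$X(C\times C)$ is a closed aspherical $4$-manifold.

\begin{lemma}\label{circle}
Let $G=G(C\times C)$ and let $\theta$ generate $H^4(G;\F)$. Let $K$ be a
$\Gamma$-complex of dimension at most two on which $N$ acts freely. Suppose
that the images in $Q$ of the isotropy groups all lie in
$\langle\alpha^+\rangle$, or all lie in $\langle\alpha^-\rangle$. Then
$\theta$ vanishes on $K$.
\end{lemma}

\begin{proof}
By symmetry we may assume the first case. Let $\Lambda'\subset\Lambda$ be
the lattice with basis $2\alpha^+,\alpha^-$, and let $G'=h^{-1}(\Lambda')$.
Then $G'$ is the group $G(C\times C)$ formed with $\Lambda'$ in place of
$\Lambda$. The group $\Lambda'/2\Lambda'$ fixes a point of the torus
$C\times C$. Let $u$ be the equivariant mod $2$ Thom class of this point. It
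restricts to a generator of $H^2(C\times C;\F)$, so $u\cup\omega$ generates
$H^4(G';\F)$, where $\omega$ is now formed with $\Lambda'$.

The isotropy groups of $G'$ on $K$ map into $2\Lambda$, which has index two
in $\Lambda'$. By Lemma~\ref{corank} with $d=2$ and $r=1$, the class
$u\cup\omega$ vanishes on $K$. The transfer $H^4(G';\F)\to H^4(G;\F)$ is an
isomorphism, as it is in the top degree for any connected finite cover of a
closed manifold. It commutes with the maps to the equivariant cohomology of
$K$. Hence $\theta$ vanishes on $K$.
\end{proof}

Now let $s\ge1$ be arbitrary. Let $R$ be the wedge of circles indexed by $Q$,
with $Q$ permuting the circles by translation. The action is free away from
the wedge point.

\begin{lemma}\label{rose}
Let $Y=R^m\times T^p$, where $Q$ acts diagonally on $R^m$ and trivially on
the torus $T^p$. Then there are a finite-dimensional $\F\Gamma$-module $V$
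and a class $u\in H^{m+p}(\Gamma;V)$ such that $u\cup\omega\ne0$ in
$H^{m+p+s}(G;V)$.
\end{lemma}

\begin{proof}
The torus splits off as a direct factor, so by the K\"unneth formula we may
assume that $p=0$. Then $\Gamma=N\rtimes Q$, where $N=\pi_1(R)^m$. Fix
$\zeta\in\F\setminus\{0,1\}$. Let $\F_\zeta$ be the one-dimensional
$\Gamma$-module on which every circle of every factor acts by $\zeta$ and
$Q$ acts trivially. For one factor, $H^0(R;\F_\zeta)=0$, and
$H^1(R;\F_\zeta)$ has dimension $2^s-1$. Hence $H^*(N;\F_\zeta)$ is
concentrated in degree $m$, where it is an $\F Q$-module $M$ of odd
dimension.

Put $V=\F_\zeta\otimes M^*$. Then $H^*(N;V)=M\otimes M^*$, again concentrated
in degree $m$. The Hochschild-Serre spectral sequences give
\begin{align*}
H^m(\Gamma;V)&=(M\otimes M^*)^Q,\\
H^{m+s}(G;V)&=H^s(\Lambda;M\otimes M^*)=(M\otimes M^*)_\Lambda .
\end{align*}
Let $u$ correspond to $\id_M$. Then $u\cup\omega$ corresponds to a nonzero
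multiple of the class of $\id_M$ in the coinvariants. This class is nonzero,
because the trace is defined on the coinvariants and
$\operatorname{tr}\id_M=\dim M=1$ in $\F$.
\end{proof}

In the last lemma of this section $G$ is an arbitrary group.

\begin{lemma}\label{product}
Let $K$ be a $G$-complex whose cells are convex polytopes meeting along
faces. For $j=0,\dots,g$, let $\theta_j\in H^*(G;V_j)$ vanish on an invariant
subcomplex $B_j\subset K$. Suppose that
$$
\dim\tau_0+\dots+\dim\tau_g>\dim\tau
$$
whenever $\tau_0,\dots,\tau_g$ are faces of a cell $\tau$ and
$\tau_j\not\subset B_j$ for all $j$. Then $\theta_0\cup\dots\cup\theta_g$
vanishes on $K$.
\end{lemma}

\begin{proof}
Let $G$ act diagonally on $K^{g+1}$, and let $U_j$ be the preimage of $B_j$
under the $j$-th projection. The class $\theta_j$ vanishes on $U_j$, so the
product vanishes on $U=U_0\cup\dots\cup U_g$. It remains to map $K$
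equivariantly to $U$.

For an $n$-cell $\tau$, the $n$-skeleton of $\tau^{g+1}$ lies in $U$ by the
hypothesis. It is $(n-1)$-connected, and it is fixed pointwise by the
stabilizer of $\tau$. By induction on $n$ there is an equivariant map
$K\to K^{g+1}$ that takes every $n$-cell $\tau$ into this skeleton.
\end{proof}

\section{The main result}

Fix $t\ge1$ and put $g=3t$. Let
$$
\Lambda=\Lambda_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_g,
$$
where $\Lambda_0$ has rank $7t$, and $\Lambda_i$ has a basis
$\alpha_i^+,\alpha_i^-$ for $1\le i\le g$. Thus $s=13t$. Put
$Q_j=\Lambda_j/2\Lambda_j$ and $Q'=Q_1\oplus\dots\oplus Q_g$. We call the
vertices $\eps\in\{+1,-1\}^g$ of the cube {\em types}, and we write
$Q'_\eps=\langle\alpha_1^{\eps_1},\dots,\alpha_g^{\eps_g}\rangle\subset Q'$.

\begin{prop}\label{characters}
There are homomorphisms $\chi_\eps:Q_0\to\Z_2$, one for each type, such that
for any $2t+1$ distinct types the intersection of the kernels has index at
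least $2^{t+1}$ in $Q_0$.
\end{prop}

\begin{proof}
Choose the $\chi_\eps$ independently and uniformly from the dual of $Q_0$. If
the conclusion fails, then there is a sequence of $2t+1$ distinct types for
which the last $t+1$ homomorphisms lie in the span of the first $t$. For a
given sequence this has probability at most $2^{-6t(t+1)}$. There are at most
$2^{3t(2t+1)}$ sequences. So the conclusion fails with probability at most
$2^{-3t}<1$.
\end{proof}

We fix such homomorphisms and put $H_\eps=\ker\chi_\eps\oplus Q'_\eps$. Let
$R$ be the wedge of circles for $Q_0$, and let $C_i$ be the circle for $Q_i$,
as in Section 3. Then
$$
W=R^{10t}\times C_1\times\dots\times C_g
$$
is an aspherical $Q$-complex of dimension $13t$. For each type choose a
vertex $w_\eps\in W$ with isotropy group $Q_0\oplus Q'_\eps$. Take two copies
$W_1,W_2$ of $W$, and attach the arcs $(Q/H_\eps)\times[0,1]$, for all
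$\eps$, so that the arc $qH_\eps$ joins the two copies of $qw_\eps$. We say
that these arcs have type $\eps$. The result $Y$ is a finite connected
aspherical $Q$-complex of dimension $13t$. Put
$$
X=X(Y),\qquad \pi=G(Y).
$$
The dimension of $X$ is $26t$.

\begin{lemma}\label{dtc}
$\dTC(X)\le39t$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{upper}, in which now $k=39t$. An element
$q\notin Q'$ fixes only one point of $R^{10t}$. Hence $\dim Y^q\le3t$, and
condition (b) follows from $2(6t+13t)+1\le39t$.

To check (a), suppose first that a subgroup $H\subset Q$ fixes a point
$w\in W$. Then $H\subset Q_0\oplus Q'_\eps$ for some $\eps$. For every such
$\eps$ there is a path in $W^H$ from $w$ to the orbit $Qw_\eps$. Indeed, if
$H$ projects trivially to $Q_j$, then the corresponding coordinates of $w$
can be moved freely. Otherwise they already agree with those of $w_\eps$ up
to the action of $Q_j$.

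Now let $H=Q(y)\cap Q(y')$. A point inside an arc can be moved within $Y^H$
to an end of that arc. So we may assume that $y$ and $y'$ are $H$-fixed
points of $W_1\cup W_2$. Choose $\eps$ with $H\subset Q_0\oplus Q'_\eps$, and
join each of the two points within $Y^H$ to the orbit of $w_\eps$ in its own
copy of $W$. Since $Q$ is abelian, the fixed sets are $Q$-invariant, and
these paths can be translated by $Q$. If the two copies coincide, we obtain a
path from $y$ to $Qy'$ in $Y^H$. If they differ, we insert an arc of type
$\eps$ and obtain such a path in $Y^{H'}$, where $H'=H\cap H_\eps$. This
subgroup has index at most two in $H$ and contains $H\cap Q'$.
\end{proof}

For the lower bounds we pass to a subgroup of $\pi\times\pi$. Choose
components $\tilde W_1,\tilde W_2\subset\tilde Y$ over $W_1,W_2$. They are
universal covers of $W$, and their stabilizers $P_1,P_2\subset\pi$ are copies
of $G(W)$. Let
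$$
G=\{(a,b)\in P_1\times P_2\mid h(a)-h(b)\in2\Lambda\}.
$$
This is the direct product of the subgroup $\{h(a)=h(b)\}=G(W\times W)$ and
the subgroup $Z\times1\cong\Z^{13t}$. Splitting $W\times W$ into its factors,
we obtain
\begin{gather*}
G=G_0\times G_1\times\dots\times G_g,\\
G_0=G(R^{20t}\times T^{13t}),\qquad G_i=G(C_i\times C_i)\quad(1\le i\le g).
\end{gather*}
Here $G_j$ is formed with the lattice $\Lambda_j$, and the torus $T^{13t}$,
with the trivial action, accounts for $Z\times1$. We denote by
$h_j,N_j,Z_j,\Gamma_j$ the data of Section 2 for $G_j$. The homomorphism
$(h_0,\dots,h_g):G\to\Lambda$ takes $(a,b)$ to $h(b)$. The product
$Z_0\times\dots\times Z_g$ is the diagonal copy of $Z$, so it acts trivially
on the labels.

\begin{lemma}\label{types}
There is a $G$-invariant assignment of a type $\eps(\ell)$ to every label
$\ell$, such that the stabilizer of $\ell$ in $G$ is mapped injectively to
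$\Lambda$, and its image in $Q$ lies in $H_{\eps(\ell)}$.
\end{lemma}

\begin{proof}
Collapse to a point each component of the preimage of $W_1\cup W_2$ in
$\tilde Y$. The result is a tree on which $\pi$ acts. Its edges are the lifts
of the arcs, so they have types. The vertices $v_1,v_2$ given by
$\tilde W_1,\tilde W_2$ lie in different orbits. Let $\eps(\ell)$ be the type
of the first edge of the geodesic from $v_1$ to $\ell v_2$. For $(a,b)\in G$
the geodesic for $a\ell b^{-1}$ is the translate by $a$ of the geodesic for
$\ell$. Hence the assignment is invariant.

If $a\ell b^{-1}=\ell$, then $a$ fixes the first edge, and hence fixes the
corresponding arc in $\tilde Y$. The stabilizer of this arc is mapped
injectively by $h$ to the preimage of $H_{\eps(\ell)}$. It remains to note
that $h(a)=h(b)$ and that $a$ determines $b$.
\end{proof}

\begin{thm}\label{main}
For every $t\ge1$ the finite aspherical complex $X$ has dimension $26t$ and
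satisfies
$$
\dTC(X)=39t,\qquad\TC(X)\ge40t+1 .
$$
\end{thm}

\begin{proof}
Let $\theta_0=u\cup\omega\in H^{40t}(G_0;V)$ be the nonzero class of
Lemma~\ref{rose}, where $u$ has degree $33t$. For $1\le i\le g$, let
$\theta_i$ generate $H^4(G_i;\F)$. By the K\"unneth formula,
$$
\theta=\theta_0\times\theta_1\times\dots\times\theta_g\ne0
\quad\text{in }H^{52t}(G;V).
$$

Suppose that $\dTC(X)\le k$. By Proposition~\ref{simplex}, $\theta$ does not
vanish on $\Delta_k$, which is a $G$-complex after barycentric subdivision.
An isotropy group of $G$ on $\Delta_k$ has a subgroup of finite index that
fixes a label, and this subgroup embeds in $\Lambda$ by Lemma~\ref{types}.
Since $G$ is torsion-free, Serre's theorem \cite[VIII.3]{Br} shows that the
isotropy group has cohomological dimension at most $13t$. By
Proposition~\ref{dim}, $52t\le k+13t$. Together with Lemma~\ref{dtc} this
gives $\dTC(X)=39t$.

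By Theorem~\ref{join}, the inequality for $\TC(X)$ will follow if we show
that $\theta$ vanishes on $K=J_{40t}$. We do this in three steps.

\smallskip
{\em Step 1. A subdivision of $K$.} Let
$\varphi=(\varphi_1,\dots,\varphi_g):K\to[-1,1]^g$ be the $G$-invariant map
that is affine on each simplex and takes a label to its type. Choose a point
$c\in(-1,1)^g$ in general position, in the following sense: for any set of
$2t$ coordinates, the projection of $c$ to these coordinates is not in the
convex hull of $2t$ or fewer vertices of the cube $[-1,1]^{2t}$. Such a point
exists because these hulls have dimension less than $2t$. There are finitely
many of them and they are compact. So there is an $\eta>0$ such that every
point whose coordinates differ from those of $c$ by at most $\eta$ has the
same property and lies in $(-1,1)^g$.

Cut the simplices of $K$ into convex polytopes along the levels
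$\varphi_i=c_i\pm\eta$, $1\le i\le g$. From now on, cells and skeleta refer
to this subdivision. It has the invariant subcomplexes
\begin{align*}
A_i^+&=\{\varphi_i\ge c_i+\eta\},\qquad A_i^-=\{\varphi_i\le c_i-\eta\},
\qquad A_i=A_i^+\sqcup A_i^-,\\
A_0&=\{x\in K\mid |\varphi_i(x)-c_i|\le\eta
\text{ for at least $2t$ indices }i\}.
\end{align*}
The isotropy group of a point of $K$ is the intersection of the stabilizers
of the labels that enter this point with positive weight. A point of $A_i^+$
involves a label whose type has $\eps_i=+1$, and a point of $A_i^-$ involves
one with $\eps_i=-1$. By the choice of $c$ and $\eta$, a point of $A_0$
involves labels of at least $2t+1$ distinct types. Thus Lemma~\ref{types} and
Proposition~\ref{characters} give the following.

\begin{itemize}
\item[(i)] On $A_i^\pm$, the image in $Q_i$ of every isotropy group lies in
$\langle\alpha_i^\pm\rangle$.
\item[(ii)] On $A_0$, the image in $Q_0$ of every isotropy group has index at
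least $2^{t+1}$.
\end{itemize}

\smallskip
{\em Step 2. The vanishing of each factor.} Put $d_0=33t$ and $r_0=t+1$, and
put $d_i=2$ and $r_i=1$ for $1\le i\le g$. Then $\theta_j$ has degree
$d_j+\rank\Lambda_j$. Let
$$
A_j'=A_j^{(d_j+r_j-1)},\qquad B_j=K^{(d_j-1)}\cup A_j' .
$$
We claim that $\theta_j$, regarded as a class of $G$, vanishes on $B_j$.

Denote by a bar the quotient by the product of the factors of $G$ other than
$G_j$. Then $\bar K$ is a $G_j$-complex on which $Z_j$ acts trivially, and it
suffices to show that $\theta_j$ vanishes on $\bar B_j$. The isotropy groups
of $\bar K$ are the projections $S_j$ to $G_j$ of the isotropy groups $S$ of
$K$. By Lemma~\ref{types}, $Z_0\times\dots\times Z_g$ has finite index in
$S$. Hence $S_j/Z_j$ is finite. Since $N_j$ is torsion-free and meets $Z_j$
trivially, $S_j\cap N_j=1$. So $N_j$ acts freely on $\bar K$, and $S_j$
embeds in $\Lambda_j$.

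For $j=0$, property (ii) and Lemma~\ref{corank} now show that $\theta_0$
vanishes on $\bar A_0'$. For $j\ge1$, property (i) and Lemma~\ref{circle},
applied to each of the two disjoint parts, show that $\theta_j$ vanishes on
$\bar A_j'$. In all cases the cells of $\bar B_j\setminus\bar A_j'$ have
dimension less than $d_j$. By Proposition~\ref{dim}, the equivariant
cohomology of the pair $(\bar B_j,\bar A_j')$ is zero in the degree of
$\theta_j$. The exact sequence of the pair proves the claim.

\smallskip
{\em Step 3. The vanishing of the product.} Let $\tau_0,\dots,\tau_g$ be
faces of a cell $\tau$ with $\tau_j\not\subset B_j$ for all $j$. Then
$\dim\tau_j\ge d_j$ for all $j$, and $\dim\tau_j\ge d_j+r_j$ whenever
$\tau\subset A_j$. Note that $d_0+\dots+d_g=39t$.

For each $i\ge1$, the cell $\tau$ lies in $A_i$ or in the slab
$\{|\varphi_i-c_i|\le\eta\}$. If it lies in at least $2t$ of the slabs, then
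$\tau\subset A_0$, and $r_0=t+1$. Otherwise $\tau\subset A_i$ for at least
$g-(2t-1)=t+1$ indices $i\ge1$, each with $r_i=1$. In both cases
$$
\dim\tau_0+\dots+\dim\tau_g\ge39t+t+1>\dim K\ge\dim\tau .
$$
By Lemma~\ref{product}, $\theta$ vanishes on $K$. Therefore
$\TC(X)\ge40t+1$.
\end{proof}

\end{document}
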